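# A short proof that parabolic Tamari lattices of type B are quotients of the weak order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Mühle and Novelli proved that the type-B parabolic Tamari poset is a lattice quotient of the weak order on a parabolic quotient, and that it is congruence uniform and trim. We give a short elementary proof. The quotient theorem follows from one observation about adjacent letters in a word. We also reprove the description by aligned elements, without computing the inversion order. The argument extends to every Coxeter element of type B.

## 1. The theorem

Let $B_n$ be the group of permutations $\pi$ of $\pm[n]=\{-n,\dots,-1,1,\dots,n\}$ with $\pi(-i)=-\pi(i)$. A *type-B composition* $\alpha$ is a composition $(\alpha_1,\dots,\alpha_r)$ of $n$, marked either *split* or *join*. Cut $\{1,\dots,n\}$ into consecutive intervals of sizes $\alpha_1,\dots,\alpha_r$. These intervals and their negatives are the *blocks*, except that in the join case the first interval and its negative merge into one *central* block. Write $i\ll j$ if $i<j$ and $i,j$ lie in different blocks.

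The parabolic quotient $H=H_\alpha$ consists of the $\pi\in B_n$ that increase on every block. It carries the left weak order. An *$(\alpha,231)$-pattern* of $\pi\in H$ is a triple $i\ll j\ll k$ with $j>0$ such that $\pi(i)$ is the successor of $\pi(k)$ in $\pm[n]$, and

- $\pi(j)>\pi(i)$, if $j$ is not central;
- $\pi(j)<\pi(k)$, if $j$ is central.

As in [FMN, §6], $\mathrm{Tam}_B(\alpha)$ is the subposet of $H$ formed by the elements with no such pattern.

**Theorem** (Fang–Mühle–Novelli). *Let $\alpha$ be any type-B composition.*

**(a)** *$\mathrm{Tam}_B(\alpha)$ is a lattice, and is a quotient lattice of $H_\alpha$. Its elements are the minima of the congruence classes.*

**(b)** *Its elements are exactly the aligned elements of $H_\alpha$ for the linear Coxeter element $s_0s_1\cdots s_{n-1}$.*

**(c)** *It is congruence uniform (hence semidistributive) and trim.*

Part (a) is the main theorem, Theorem 1.1, of [FMN]. Part (b) is the result of §5 there, and part (c) is Theorem 1.2. The terms in (b) and (c) are defined in Sections 4 and 5 below.

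### Previous work

The case $H=B_n$ gives the type-B Tamari lattice of Reading [R1] and Thomas [T]. Mühle and Williams [MW] introduced parabolic aligned elements, proved the analogue of (a) in linear type A, and conjectured the lattice property in general. Mühle [M] proved the type-A analogue of (c).

The only earlier proof of the Theorem that I know is the one in [FMN].

- For (a), it constructs a downward projection by a nested induction, with separate split and join cases. It then introduces $(\alpha,312)$-patterns and an anti-automorphism to obtain an upward projection. A further induction shows that the two projections have the same fibres.
- For (b), it computes a sorting word and its inversion order on skew shapes, and checks the root decompositions case by case.
- For (c), it constructs the join-irreducibles in five cases. It also invokes the congruence uniformity of the weak order [CLM] and the theorem that extremal semidistributive lattices are trim [TW].

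### What is new

We define the congruence by a set of edges of the Hasse diagram. This definition is symmetric between up and down, so there are no fibres to compare, and Lemma 1 proves (a). For (b), we obtain the parabolic sorting word from the ordinary one by sorting blocks. For (c), we construct no irreducibles and use neither [CLM] nor [TW]. Section 6 extends the result to all Coxeter elements of $B_n$.

Several ideas are borrowed. Lemma 1 is a version, for covers, of Reading's subarc forcing [R2, §4]; see [PPR, BRT] for type B. Lemma 5 reflects the fact that an arc determines a join-irreducible [R2]. Descending along forbidden patterns comes from [MW, FMN], and matching join-irreducibles with inversions is the strategy of [FMN].

No result of these papers is assumed. The proof of the Theorem uses only the textbook facts (W1) and (W2) below. The parenthetical "hence semidistributive" is Day's general fact that congruence-uniform lattices are semidistributive [D, Lemma 4.2].

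## 2. Words and bad covers

Encode $\pi\in B_n$ by the *word* $\pi^{-1}(-n)\cdots\pi^{-1}(-1)\,\pi^{-1}(1)\cdots\pi^{-1}(n)$. Thus the letter $i$ is left of $j$ exactly when $\pi(i)<\pi(j)$. The words are the arrangements of $\pm[n]$ fixed by the *mirror* map, which reverses an arrangement and negates its letters. A *factor* is a string of consecutive letters of a word.

A pair $(i,k)$ with $i<k$ is an *inversion* of a word if $k$ is left of $i$, and a *non-inversion* otherwise. We use two standard facts [BB, Ch. 3 and §8.1; GR].

**(W1)** The weak order is inclusion of inversion sets. Left multiplication by $s_0$ exchanges the two middle letters. Left multiplication by $s_p$, $p\ge1$, exchanges the $p$th and $(p+1)$st letters of the right half, and also their mirror images. A cover $x\lessdot y$ therefore replaces a factor $ik$ with $i<k$ by $ki$, and does the same to its mirror image.

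**(W2)** The weak order is a lattice. The inversions of $x\vee y$ are the transitive closure of the inversions of $x$ and of $y$. The same holds for the non-inversions of $x\wedge y$. (This is the classical description for the symmetric group, restricted to the sublattice fixed by the mirror automorphism.)

We say that the cover in (W1) *swaps* $(i,k)$, and also that it swaps $(-k,-i)$. These two pairs, which may coincide, are the inversions that it adds. Together they form its *label*. Each letter $j$ with $i<j<k$ lies on one *side*, left or right, of the adjacent letters $i,k$. This side is the same in $x$ and in $y$.

The set $H$ consists of the words with no inversion inside a block. It is the interval $[e,w]$, where $e$ is the increasing word and $w$ lists the blocks in decreasing order, each block increasing. In particular, $H$ is a lattice.

Now prescribe a side for every letter:

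> Positive non-central letters and negative central letters *belong on the left*. All other letters *belong on the right*.

A cover of $H$ swapping $(i,k)$ is **bad** if some letter $j$ with $i\ll j\ll k$ is on the wrong side. Otherwise it is **good**.

The letters $j$ and $-j$ belong on opposite sides. So $j$ is on the wrong side for $(i,k)$ exactly when $-j$ is on the wrong side for $(-k,-i)$. Badness can therefore be tested on either pair, and one of the two pairs of a bad cover has a positive witness $j$. For $j>0$, being a witness says precisely that $(i,j,k)$ is an $(\alpha,231)$-pattern of the upper word. Hence

$$\mathrm{Tam}_B(\alpha)=\{y\in H:\text{ no cover }x\lessdot y\text{ is bad}\}.\tag{1}$$

## 3. Proof of the quotient theorem

Say that a cover swapping $(i',k')$ *extends* a cover swapping $(i,k)$ if $i'\le i<k\le k'$ and every letter $j$ with $i<j<k$ is on the same side in both covers. An extension of a bad cover is bad, with the same witness $j$.

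**Lemma 1.** *Let $x,y,z\in H$ with $x\lessdot y$.*

1. *If $z\le y$ and $z\not\le x$, then some cover $z'\lessdot z$ of $H$ extends $x\lessdot y$.*
2. *If $z\ge x$ and $z\not\ge y$, then some cover $z\lessdot z'$ of $H$ extends $x\lessdot y$.*

*Proof.* Let $x\lessdot y$ swap $(i,k)$. In case 1, $(i,k)$ is an inversion of $z$, so $z$ has a factor $F=k\cdots i$.

Let $i<j<k$. Every non-inversion of $y$ is a non-inversion of $z$. So if $j$ is left of $ki$ in $y$, it is left of $k$ in $z$. If $j$ is right of $ki$ in $y$, it is right of $i$ in $z$. Thus $j$ lies outside $F$, on the same side as in $y$.

Every letter of $F$ is therefore $\ge k$ or $\le i$. Hence somewhere in $F$ a letter $k'\ge k$ is immediately followed by a letter $i'\le i$. Swapping them, and their mirror images, gives the required cover.

This argument is valid in all of $B_n$, where reversing words reverses the order. That gives the cover $z\lessdot z'$ in case 2. We have $z'\in H$ because $i'\le i\ll k\le k'$. ∎

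**Proposition 2.** *Let $C$ be a set of covers of $H$ that is closed under extension. The connected components of the graph $(H,C)$ are the classes of a lattice congruence $\Theta_C$. The class minima are the elements with no lower cover in $C$. The class maxima are the elements with no upper cover in $C$.*

*Proof.* Call an element *low* if it has no lower cover in $C$. From any $y$, descend along covers in $C$ until reaching a low element $y_\downarrow$. By Lemma 1(1), any low $z\le y$ stays weakly below the current element at every step. So $y_\downarrow$ is the greatest low element $\le y$.

Consequently $y_\downarrow$ does not depend on the path, and $y\mapsto y_\downarrow$ preserves order. The map is constant along covers in $C$, so $y_\downarrow$ is the minimum of the component of $y$. Applying the map to
$$(x\wedge y)_\downarrow\ \le\ x_\downarrow\wedge y_\downarrow\ \le\ x\wedge y$$
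gives $(x\wedge y)_\downarrow=(x_\downarrow\wedge y_\downarrow)_\downarrow$. Hence the component of $x\wedge y$ depends only on the components of $x$ and $y$.

The dual argument, using Lemma 1(2), handles maxima and joins. ∎

**Proof of (a).** Let $C$ be the set of bad covers, and put $\Theta=\Theta_C$. By (1), the class minima form $\mathrm{Tam}_B(\alpha)$. If $[x]\le[y]$ in $H/\Theta$, then $x_\downarrow=(x\wedge y)_\downarrow\le y_\downarrow$. Conversely, $x_\downarrow\le y_\downarrow$ gives $[x]\le[y]$. Thus $\mathrm{Tam}_B(\alpha)\cong H/\Theta$. ∎

Since $y_\downarrow$ is the greatest pattern-avoiding element $\le y$, this is the same congruence as in [FMN].

## 4. Aligned elements

Start at $e$ and run cyclically through $s_0,s_1,\dots,s_{n-1},s_0,\dots$. Apply the current generator if this moves up within $H=[e,w]$, and skip it otherwise. The elements visited form the *sorting chain*
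$$e=v_0\lessdot v_1\lessdot\dots\lessdot v_N=w.$$
Every label of a cover of $H$ occurs exactly once on it.

A reduced expression is a suffix of one for $w$ exactly when its product is $\le w$. So the generators applied, written from right to left, form the rightmost reduced expression for $w$ in $\cdots s_{n-1}\cdots s_0\,s_{n-1}\cdots s_0$. This is the *sorting word* of [FMN]. Its *inversion order* $\prec$ is the order in which inversions appear along the chain.

**Lemma 3.** *Every cover of the sorting chain is good.*

*Proof.* First run through $n$ rounds $s_0,\dots,s_{n-1}$ without skipping anything. Before round $r$ the word is
$$r-1,\dots,1,\ \ -n,\dots,-r\ \mid\ r,\dots,n,\ \ -1,\dots,-(r-1).$$
Round $r$ carries $-r$ to the right end and $r$ to the left end. Every letter $k$ that $-r$ passes is larger than $-r$, and the final word is decreasing. The display shows that when $-r$ passes $k$, a letter $j$ with $-r<j<k$ is on the left if $j>0$ and on the right if $j<0$.

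For a word $u$, form $\bar u\in H$ by rearranging the letters of each block increasingly, within the places they occupy. We claim that when the unrestricted run is at $u$, the sorting procedure is at $\bar u$. Consider the next generator.

- Suppose it swaps two letters of one block in $u$. This does not change $\bar u$. Applied to $\bar u$, the generator would leave $H$, so it is skipped.
- Otherwise it swaps letters $-r\ll k$ in $u$. In $\bar u$ it swaps two letters from the same two blocks. This is a step up in $H$, and it commutes with the rearrangement.

This proves the claim. In the second case, consider a block strictly between those of $-r$ and $k$. If it is not central, it lies wholly on its prescribed side in $u$, hence also in $\bar u$. If it is central, it has half its letters on each side, so in $\bar u$ its negative half is on the left. The cover is therefore good. ∎

In any cover of $H$ swapping $(i,k)$, a letter $j$ with $i<j<k$ is on the right if it shares a block with $i$, and on the left if it shares a block with $k$. Goodness prescribes the sides of all the other letters between $i$ and $k$. Hence:

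> **(S)** Given a good cover swapping $(i,k)$, another cover of $H$ swapping $(i,k)$ is good if and only if each letter $j$ with $i<j<k$ is on the same side in both.

We now recall alignment. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis, and put $\varepsilon_0=0$ and $\varepsilon_{-i}=-\varepsilon_i$. The positive roots are the vectors $\varepsilon_k-\varepsilon_i$ for integers $|i|<k\le n$.

If $y$ is the word of $\pi$, its inversions correspond to the set $R(y)$ of positive roots having negative scalar product with $(\pi(1),\dots,\pi(n))$. A cover adds one root. This root is $\varepsilon_k-\varepsilon_i$ if the cover swaps $(i,k)$ with $|i|<k$, and $\varepsilon_k-\varepsilon_0$ if it swaps $(-k,k)$. We regard $\prec$ as an order on $R(w)$.

**Definition** [MW; FMN, §3]. An element $y\in H$ is *aligned* if the following holds for the root $\gamma$ of each cover $x\lessdot y$. Whenever $\gamma=a\beta+b\beta'$ with positive integers $a,b$ and $\beta\prec\gamma\prec\beta'$ in $R(w)$, we have $\beta\in R(y)$.

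By (1), part (b) follows from the next statement.

**Proposition 4.** *The alignment condition holds at a cover $x\lessdot y$ of $H$ if and only if the cover is good.*

*Proof.* Let $\gamma=\varepsilon_k-\varepsilon_i$, $|i|<k$, be its root. Let $x'\lessdot y'$ be the cover of the sorting chain with the same root, so that $R(y')=\{\beta:\beta\preceq\gamma\}$.

Consider a decomposition $\gamma=a\beta+b\beta'$ into two other positive roots, with positive integers $a,b$. By taking scalar products, $R(y)$ contains at least one summand and $R(x)=R(y)\setminus\{\gamma\}$ contains at most one. So $R(y)$ contains exactly one. Likewise $R(y')$ contains exactly one, say $\beta$.

If $\beta'\in R(w)$, then $\beta\prec\gamma\prec\beta'$, and alignment demands $\beta\in R(y)$. If $\beta'\notin R(w)$, then $\beta\in R(y)$ automatically. So the condition says that $R(y)$ and $R(y')$ contain the same summand of every decomposition.

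The last nonzero coordinate of every positive root is $1$. Hence in any decomposition one summand is some $\varepsilon_k-\varepsilon_j$ with $|j|<k$, taken with coefficient $1$. The remainder $\varepsilon_j-\varepsilon_i$ is a positive integer multiple of a positive root exactly when $i<j$. The condition thus becomes:

$$R(y)\text{ and }R(y')\text{ agree on }\varepsilon_k-\varepsilon_j\text{ for all integers } j \text{ with } i<j<k.\tag{2}$$

For $j\ne0$, we have $\varepsilon_k-\varepsilon_j\in R(y)$ exactly when $j$ is right of $k$ in $y$. The index $0$ needs two remarks.

- If $i=0$, the swapped pair is $(-k,k)$. The sides of the positive letters then determine those of the negative letters, by mirror symmetry.
- If $i<0$, the test $j=0$ repeats the test $j=-i$. Indeed, $\varepsilon_k\in R(y)$ exactly when the factor $ki$ lies in the left half of $y$, that is, when $-i$ is on its right.

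So (2) says that every letter between the two swapped letters in value is on the same side in $y$ as in $y'$. By Lemma 3 and (S), this means that $x\lessdot y$ is good. ∎

## 5. Trimness and congruence uniformity

A finite lattice is *extremal* if its length equals both its number of join-irreducibles and its number of meet-irreducibles. An element $V$ is *left modular* if $A\vee(V\wedge B)=(A\vee V)\wedge B$ whenever $A\le B$. An extremal lattice is *trim* if some chain of maximum length consists of left modular elements.

For a join-irreducible $P$, let $\mathrm{cg}(P)$ be the smallest congruence identifying $P$ with its lower cover. A finite lattice is *congruence uniform* if $\mathrm{cg}$ is injective, both for the lattice and for its dual.

**Lemma 5.** *If two good covers $x\lessdot y$ and $x'\lessdot y'$ swap $(i,k)$, then $(i,k)$ is an inversion of $y\wedge y'$ and a non-inversion of $x\vee x'$.*

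*Proof.* By (S), each letter $j$ with $i<j<k$ has the same side in both covers. Colour those on the right red, together with $i$. Colour those on the left blue, together with $k$. In both $y$ and $y'$, all blue letters precede all red letters.

Every increasing sequence from $i$ to $k$ has a step from red to blue, and that step is an inversion of both words. By (W2), $(i,k)$ is an inversion of $y\wedge y'$. Reversing the words gives the other assertion. ∎

**Proof of (c).** We work in $T=H/\Theta$.

*Extremality.* Let $P$ be join-irreducible in $T$, and let $y=\min P$. Every lower cover of $y$ lies in a smaller class, so $y$ is not the join of two of them. Thus $y$ has a unique lower cover $x$. The cover $x\lessdot y$ is good, and $[x]$ is the lower cover of $P$. Give $P$ the label of $x\lessdot y$. Dually, label a meet-irreducible $Q$ by the unique upper cover of $\max Q$.

Let $x'\lessdot y'$ be any good cover with the label of $P$. Lemma 5 gives $y\wedge y'\not\le x$, so $y\wedge y'=y$. Together with its dual, this shows:

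> **(I)** Let $x'\lessdot y'$ be a good cover. A join-irreducible $P$ with its label satisfies $\min P\le y'$. A meet-irreducible $Q$ with its label satisfies $x'\le\max Q$.

In particular, distinct join-irreducibles have distinct labels, and so do distinct meet-irreducibles. There are therefore at most $N$ of each.

Each $v_m$ is aligned, because $R(v_m)$ is an initial segment of $\prec$. So the $v_m$ are class minima, and $[v_0]<\dots<[v_N]$. In a finite lattice, each step up a chain gains a join-irreducible below and loses a meet-irreducible above. Hence $T$ has length $N$ and exactly $N$ irreducibles of each kind.

Write $P_m$ and $Q_m$ for the join-irreducible and the meet-irreducible with the label of $v_{m-1}\lessdot v_m$. By Lemma 3 and (I), $P_m\le[v_m]$ and $[v_{m-1}]\le Q_m$.

*Left modularity.* Let $V=[v_r]$ and $A\le B$. Put $X=A\vee(V\wedge B)$ and $Y=(A\vee V)\wedge B$. Then
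$$X\le Y,\qquad V\wedge Y\le X,\qquad Y\le V\vee X.$$
Suppose $X<Y$, and choose $x'$ with $\min X\le x'\lessdot\min Y$. This cover is good. Say it has the label of $v_{m-1}\lessdot v_m$.

By (I), $P_m\le Y$ and $X\le Q_m$. The pairs in the label are inversions of $\min P_m$ and $\min Y$, but not of $\min X$ or $\max Q_m$. So $P_m\not\le X$ and $Y\not\le Q_m$.

If $m\le r$, then $P_m\le V\wedge Y\le X$. If $m>r$, then $Y\le V\vee X\le Q_m$. Both are contradictions. So every $[v_r]$ is left modular, and $T$ is trim.

*Congruence uniformity.* Define the *width* of a label $\{(i,k),(-k,-i)\}$ to be $k-i$. An extension of a cover has either the same label or a wider one.

Let $P\neq P'$ be join-irreducibles with labels $t\ne t'$, where $t'$ is no wider than $t$. Let $C$ consist of the bad covers, the covers labelled $t$, and all covers with labels wider than $t$. This set is closed under extension. By Proposition 2, it gives a congruence $\Theta_C\supseteq\Theta$, and hence a congruence of $T$.

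This congruence identifies $P$ with its lower cover. It does not do so for $P'$, because $\min P'$ has no lower cover in $C$ and so remains a class minimum. Hence $\mathrm{cg}(P)\ne\mathrm{cg}(P')$. The argument for meet-irreducibles is dual. ∎

This completes the proof of the Theorem.

## 6. A by-product: all Coxeter elements of type B

For an arbitrary Coxeter element, define the sorting chain and the aligned elements as in Section 4, running through the generators cyclically in the corresponding order. The next statement gives the type-B case of the lattice conjecture of Mühle and Williams [MW, Conjecture 35]. I know of no earlier proof.

**Corollary 6.** *For every Coxeter element of $B_n$ and every $\alpha$, the aligned elements form a quotient lattice of $H_\alpha$, which is congruence uniform and trim.*

*Proof.* Apart from the translation (1) into patterns, we used only two properties of the prescribed sides: $j$ and $-j$ belong on opposite sides, and the sorting chain is good. It suffices to find sides with these properties.

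Every Coxeter element $c$ of $B_n$ satisfies $c^n=-1$ [H, §3.19], and $-1$ is the longest element, of length $n^2$. So $n$ rounds without skipping go up at every step and exchange every two letters exactly once.

Neighbouring gaps between the places of the word are used alternately. A letter therefore keeps its direction of motion until it reaches an end of the word. It makes only $2n-1$ moves, so it turns at most once. It moves left exactly when it passes a smaller letter.

Call a letter *early* if its first move is to the left. Exactly one of $j$ and $-j$ is early. An early letter passes all smaller letters before any larger one, and any other letter does the reverse. When $(i,k)$ is swapped, a letter $j$ with $i<j<k$ has passed exactly one of $i$ and $k$. So $j$ is on the left exactly when it is early.

In a block with $m$ early letters, let the $m$ smallest letters belong on the left and the others on the right. Then $j$ and $-j$ belong on opposite sides. As in Lemma 3, the sorting chain is the image of the unrestricted run under $u\mapsto\bar u$. At each of its covers, a block strictly between those of the swapped letters has as many letters on the left as it has early letters. In $\bar u$ these are its smallest letters, so the cover is good. ∎
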